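\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\ls{\lesssim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Euler-type approximation without contraction]{Euler-type approximation for the invariant measure without contraction: The sharp condition on the steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the steps of the Euler scheme have to decrease for it to converge to the invariant measure of every Langevin diffusion. The potential is only assumed to have a Lipschitz gradient and an integrable Gibbs density. No contraction, Lyapunov function, moment or functional inequality is required. If the steps are nonincreasing, $\sum\gamma_n=\infty$ and $\sum\gamma_n^5<\infty$, the scheme converges in total variation from any initial law. The exponent $5$ is optimal: with steps $n^{-a}$, $a<1/5$, the scheme escapes to infinity with positive probability for an explicit analytic target. For $1/5<a\le1$ the weighted empirical measures also converge almost surely. With stochastic gradients, the optimal exponent is $3$. The convergence follows from an operator norm estimate that holds on arbitrarily long time intervals and does not involve the mixing time.
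\end{abstract}

\section{Introduction}

A standard way to sample a probability measure $\nu(dx)=e^{-V(x)}dx$ on $\R^d$ is to discretize the Langevin equation
\begin{equation}\label{sde}
dY_t=-\nabla V(Y_t)dt+\sqrt2\,dB_t .
\end{equation}
When $\nabla V$ is Lipschitz, the law of $Y_t$ converges to $\nu$ with no further hypothesis. The convergence theory for the Euler scheme asks for much more, because the errors made at each step have to be kept from accumulating over an unbounded time interval.

With a constant step, the scheme is biased and may be transient, see Talay and Tubaro~\cite{TT} and Roberts and Tweedie~\cite{RT}. The step is then tuned to the required accuracy and to the mixing properties of $\nu$, which are measured by convexity or by a functional inequality~\cite{VW,MFHBE,PW}. With decreasing steps $\gamma_n$, as proposed by Lamberton and Pag\`es~\cite{LP02,LP03}, a single run converges to $\nu$ itself. This has been proved under a Lyapunov condition in~\cite{LP02,LP03,Lem,DM,PR} and, for the stochastic gradient algorithm of Welling and Teh~\cite{WT}, in~\cite{TTV}. Under a contraction property, rates are given by Pag\`es and Panloup~\cite{PP} and, in an abstract framework which includes law dependent dynamics, by Alfonsi, Bally and Kohatsu-Higa~\cite{ABK}, see also~\cite{ABCK}. These hypotheses describe the behaviour of $V$ at infinity. They may fail for heavy tailed or multimodal targets, and they are often hard to check.

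This leads to the question studied here: \emph{which steps make the scheme converge whenever the diffusion does?} The best answer known to us is due to Balasubramanian, Chewi, Erdogdu, Salim and Zhang~\cite[Theorem 3]{BCESZ}. Under the Robbins--Monro condition $\sum\gamma_n=\infty$, $\sum\gamma_n^2<\infty$, and for an initial law with finite entropy, they prove that the time averages of the laws converge weakly. We show that some condition of this kind is unavoidable, and we find the exact exponent.

Let us describe the results. For nonincreasing steps, the conditions
\begin{equation}\label{steps}
\sum_n\gamma_n=\infty,\qquad\sum_n\gamma_n^p<\infty
\end{equation}
ensure that the Euler scheme converges in total variation for every potential with Lipschitz gradient \emph{if and only if $p\le5$}. With stochastic gradients, they do so if and only if $p\le3$. Below these exponents, the almost sure theorem of Lamberton and Pag\`es also holds, with no Lyapunov function. The main estimate compares the transition operator $Q_\gamma$ of the Euler scheme with the semigroup $S_t$ of~\eqref{sde}:
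\begin{equation}\label{intro}
\|Q_{\gamma_1}\cdots Q_{\gamma_n}-S_{\gamma_1+\dots+\gamma_n}\|_{L^2(\nu)\to L^2(\nu)}\le C\Big(\sum_{j=1}^n\gamma_j^5\Big)^{1/60}
\end{equation}
as soon as the sum on the right is small. The constant depends only on $d$ and on the Lipschitz constant of $\nabla V$.

The exponent $5$ can be understood as follows. An error which only modifies the equilibrium density does not accumulate. An error which creates a current does: a spurious drift of size $\gamma^q$ has a total Girsanov cost $\sum\gamma_n^{2q+1}$. The Euler scheme has order one, but its first order error is of the harmless kind, so that $q=2$. For smooth potentials this can be read on a formal expansion in the spirit of~\cite{TT,DF}. The main difficulty is to prove it with only two derivatives of $V$, and with errors controlled by the Dirichlet form alone. We do so with a nonlocal correction of the Gibbs density.

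The framework and the main results are in Section~\ref{sec_main}, where we prove the convergence of any scheme satisfying a one step property that we call almost reversibility. Section~\ref{sec_tools} collects weighted inequalities and kernel estimates. In Section~\ref{sec_ex} we check the one step property for the Euler scheme and for stochastic gradients. Section~\ref{sec_div} gives the examples of divergence, and one computation is left to Appendix~\ref{app}.

We write $a\ls b$ for $a\le Cb$. Unless otherwise stated, $C$ depends only on $d$ and on the constant $L$ below.

\section{Framework and main results}\label{sec_main}

We consider the scheme
\begin{equation}\label{scheme}
X_n=X_{n-1}-\gamma_n\big(\nabla V(X_{n-1})+U(X_{n-1},\omega_n)\big)+\sqrt{2\gamma_n}\,\xi_n .
\end{equation}
Here the $\xi_n$ are standard Gaussian vectors, the $\omega_n$ are identically distributed, and $X_0,\xi_1,\omega_1,\xi_2,\dots$ are independent. The measurable field $U$ is the noise of the gradient, and $U=0$ gives the Euler scheme. Our only hypothesis is the following.

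\smallskip
\noindent\textbf{(H)} $\nabla V$ is $L$-Lipschitz and $\int e^{-V}dx=1$. Moreover $\E[U(x,\omega_1)]=0$, $|U|\le L$, and $U(\cdot,\omega)$ is $L$-Lipschitz.
\smallskip

We denote by $\nu$ both the Gibbs measure and its density. The symbols $\|\cdot\|$ and $\<\cdot,\cdot\>$ refer to $L^2(\nu)$, and $H^k$ are the Sobolev spaces built on $\nu$. The semigroup of~\eqref{sde} is $S_t=e^{-tA}$, where $A=-\Delta+\nabla V\cdot\nabla$ is self-adjoint and $\<f,Af\>=\|\nabla f\|^2$. The kernel of $A$ consists of the constants, so $S_tf\to\nu(f)$ in $L^2(\nu)$. Let $Q_\gamma$ be the transition operator of one step of~\eqref{scheme} of size $\gamma$. We set
\[
t_n=\sum_{j=1}^n\gamma_j,\qquad Q_{k,n}=Q_{\gamma_{k+1}}\cdots Q_{\gamma_n},\qquad \nu_n=\frac1{t_n}\sum_{j=0}^{n-1}\gamma_{j+1}\delta_{X_j}.
\]

\begin{theorem}\label{th_main}
Assume \textup{(H)} and let $(\gamma_n)$ be positive and nonincreasing. Let $p=5$ if $U=0$ and $p=3$ otherwise, and put $\theta=1/(12p)$.

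\textbf{A.} There exist $\varepsilon_*,C>0$, depending only on $d$ and $L$, such that for all $k<n$,
\begin{equation}\label{norm}
\sum_{k<j\le n}\gamma_j^p\le\varepsilon_*\quad\Longrightarrow\quad\|Q_{k,n}-S_{t_n-t_k}\|\le C\Big(\sum_{k<j\le n}\gamma_j^p\Big)^{\theta}.
\end{equation}

\textbf{B.} Suppose that \eqref{steps} holds. Then, for every law of $X_0$, the law of $X_n$ converges to $\nu$ in total variation. Moreover $\nu_n(f)\to\nu(f)$ in quadratic mean for every bounded measurable $f$.

\textbf{C.} If in addition $\sum\gamma_n^r<\infty$ for some $r<p$, then almost surely $\nu_n$ converges weakly to $\nu$.
\end{theorem}

A periodically modulated Cauchy law shows that both exponents are optimal.

\begin{theorem}\label{th_div}
Let $d=1$ and
\[
\nu(x)\ \propto\ \frac{\exp(-\sin x-\frac12\sin2x)}{1+x^2}.
\]
Take either $U=0$ and $p=5$, or $U(x,\omega)=\omega\cos x$ with $\omega$ uniform on $\{-1,1\}$ and $p=3$. Let $\gamma_n=\gamma_1n^{-a}$ with $\gamma_1>0$ and $0<a<1/p$. Then \textup{(H)} holds and, for every law of $X_0$,
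\[
\mathbb P(X_n\to+\infty)>0 .
\]
In particular the laws of $X_n$ are not tight.
\end{theorem}

Adding independent Gaussian coordinates gives the same example in any dimension. Given $p'>p$, we may choose $a\in(1/p',1/p)$, so $p$ cannot be replaced by $p'$ in Theorem~\ref{th_main}~B. Thus the steps $n^{-a}$, $0<a\le1$, work for every target when $a>1/5$, and fail for some target when $a<1/5$. With stochastic gradients the threshold is $1/3$. The two theorems do not decide the case $a=1/p$, and we have not tried to optimize $\theta$.

\begin{remark}
Let us compare Theorem~\ref{th_main} with the closest works.
\begin{enumerate}
\item In~\cite{ABK}, local errors are damped by a contraction rate $b_*>0$. Here there may be no spectral gap and $\nu$ may have no moment. In exchange, we use the gradient structure and the ellipticity, and we do not treat law dependent coefficients. Remark~\ref{rk_rot} shows that the gradient structure cannot be dropped.
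\item Compared with~\cite{BCESZ}, the convergence holds for the last iterate, in total variation and from any initial law. The range $a>1/2$ becomes $a>1/5$, and the empirical measures converge almost surely.
\item Heavy tailed targets are explicitly left outside the scope of~\cite{TTV}. They are covered here when the gradient noise is bounded and Lipschitz, as in logistic regression with a Cauchy prior. The steps $n^{-1/3}$ recommended in~\cite{TTV} lie exactly at our threshold.
\end{enumerate}
\end{remark}

We now introduce the one step property. \emph{Except in Subsections~\ref{sub_inv} and~\ref{sub_end}, we assume that $V$ is $C^\infty$.} No constant depends on this assumption, which is removed in Subsection~\ref{sub_end}. Operators act on vector fields componentwise. We put
\[
A_\gamma=\frac{I-S_\gamma}{\gamma},\qquad [u]_\gamma^2=\|\nabla u\|^2+\|A_\gamma\nabla u\|^2,\qquad\|f\|_A=\|f\|+\|Af\|.
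\]
The seminorm $[u]_\gamma$ measures three derivatives of $u$ at scales larger than $\sqrt\gamma$, and it vanishes on constants. Note that $0\le A_\gamma\le\min(A,1/\gamma)$ and that $A_\gamma$ is nonincreasing in $\gamma$.

\begin{definition}\label{def}
Let $q\ge1$. A family of Markov kernels $(Q_\gamma)_{0<\gamma\le\gamma_*}$ is almost reversible of order $q$ if there are a constant $C_*$ and functions $(\psi_\gamma)_{0\le\gamma\le\gamma_*}$, with $\psi_0=0$ and
\begin{equation}\label{R0}
\|\psi_\gamma-\psi_{\gamma'}\|_\infty\le C_*|\sqrt\gamma-\sqrt{\gamma'}|,
\end{equation}
such that for all $u,v\in H^1$,
\begin{gather}
\|Q_\gamma-S_\gamma\|\le C_*\gamma,\qquad\|\nabla Q_\gamma u-S_\gamma\nabla u\|\le C_*\gamma\|\nabla u\|,\label{R1}\\
\|Q_\gamma u-u\|\le C_*\gamma[u]_\gamma,\label{R2}
\end{gather}
and
\begin{multline}\label{R3}
\big|\<(1+\psi_\gamma)v,Q_\gamma u-u\>+\gamma\<\nabla v,\nabla u\>\big|\\
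\le C_*\big(\gamma^{5/4}\|\nabla v\|+\gamma^{1+q}\|v\|\big)[u]_\gamma+C_*\gamma^{1+2q}\|u\|\|v\|.
\end{multline}
\end{definition}

The important term in~\eqref{R3} is $\gamma^{1+q}\|v\|[u]_\gamma$. It says that the corrected density $(1+\psi_\gamma)\nu$ is invariant up to a current of size $\gamma^q$.

\subsection{Stability on a time grid}

In this subsection the constants also depend on $q$, $C_*$ and $\gamma_*$. We use two elementary inequalities, \eqref{hardy} and~\eqref{dual}, which are proved in Section~\ref{sec_tools}.

\begin{proposition}\label{prop_grid}
If $(Q_\gamma)$ is almost reversible of order $q$, then \eqref{norm} holds for all nonincreasing steps, with $p=2q+1$ and $\theta=1/(12p)$.
\end{proposition}

\begin{proof}
We may take $k=0$. Let $\varepsilon=\sum_{j\le n}\gamma_j^p$. All the steps are at most $\varepsilon^{1/p}$, hence small.

\textbf{Step 1: energy estimate.} Let $u\in H^1$ and $w=\nabla u$. By~\eqref{R1}, we have $\nabla Q_\gamma u=w+\gamma(r-A_\gamma w)$ with $\|r\|\le C_*\|w\|$. Since $\gamma A_\gamma\le I$,
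\begin{align*}
\<\nabla Q_\gamma u,A_\gamma\nabla Q_\gamma u\>-\<w,A_\gamma w\>&\le2\gamma\<A_\gamma w,r-A_\gamma w\>+\gamma\|r-A_\gamma w\|^2\\
&=\gamma\|r\|^2-\gamma\|A_\gamma w\|^2 .
\end{align*}
By~\eqref{R2}, and~\eqref{R3} with $v=u$,
\begin{multline*}
\<(1+\psi_\gamma)Q_\gamma u,Q_\gamma u\>-\<(1+\psi_\gamma)u,u\>\\
\le-2\gamma\|\nabla u\|^2+C\big(\gamma^{5/4}[u]_\gamma^2+\gamma^{1+q}\|u\|[u]_\gamma+\gamma^p\|u\|^2\big).
\end{multline*}
Let $c=(1+C_*^2)^{-1}$ and
\[
\mathcal N_\gamma(u)=\<(1+\psi_\gamma)u,u\>+c\<\nabla u,A_\gamma\nabla u\>\ \ge\ \tfrac12\|u\|^2 .
\]
Adding the two estimates and using Young's inequality, we get for small $\gamma$
\[
\mathcal N_\gamma(Q_\gamma u)\le(1+C\gamma^p)\mathcal N_\gamma(u)-\tfrac c2\gamma[u]_\gamma^2 .
\]
For $\gamma'\ge\gamma$, we have $\mathcal N_{\gamma'}\le(1+C(\sqrt{\gamma'}-\sqrt\gamma))\mathcal N_\gamma$ by~\eqref{R0} and $A_{\gamma'}\le A_\gamma$. We apply these two inequalities to $u_j=Q_{j,n}f$, going from $j=n$ down to $j=0$. The product of all the factors is bounded. Since $\<\nabla f,A_\gamma\nabla f\>\le\|\nabla^2f\|^2$, we obtain with~\eqref{hardy}
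\begin{equation}\label{energy}
\max_j\|u_j\|^2+\sum_{j=1}^n\gamma_j[u_j]_{\gamma_j}^2\ls\mathcal N_{\gamma_n}(f)\ls\|f\|_A^2 .
\end{equation}

\textbf{Step 2: smooth test functions.} We prove that
\begin{equation}\label{smooth}
|\<g,(Q_{0,n}-S_{t_n})f\>|\ls\varepsilon^{1/(4p)}\|f\|_A\|g\|_A .
\end{equation}
Assume $\|f\|_A=\|g\|_A=1$ and let $v_j=S_{t_j}g$. The spectral theorem gives $\|v_j\|\le1$ and $\|Av_j\|\ls(1+t_j)^{-1}$. Since both $\gamma_j$ and $\|\nabla S_tg\|$ are nonincreasing,
\[
\sum_{j=1}^n\gamma_j\|\nabla v_{j-1}\|^2\le\gamma_1\|\nabla g\|^2+\int_0^\infty\|\nabla S_tg\|^2dt\ls1 .
\]
Put $D_j=\<(1+\psi_{\gamma_j})v_{j-1},u_{j-1}\>-\<(1+\psi_{\gamma_j})v_j,u_j\>$. A summation by parts and~\eqref{R0} show that
\[
\sum_{j=1}^nD_j=\<g,(Q_{0,n}-S_{t_n})f\>+O(\sqrt{\gamma_1}).
\]
Write $\gamma=\gamma_j$, $u=u_j$, $v=v_{j-1}$ and $\bar v=\gamma^{-1}\int_0^\gamma S_tv\,dt$. Then $v_{j-1}-v_j=\gamma A_\gamma v=\gamma A\bar v$, so that
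\[
D_j=\big(\<(1+\psi_\gamma)v,Q_\gamma u-u\>+\gamma\<\nabla v,\nabla u\>\big)+\gamma\<\nabla(\bar v-v),\nabla u\>+\gamma\<\psi_\gamma A_\gamma v,u\>.
\]
We use~\eqref{R3} for the first term. For the second we use~\eqref{dual}, together with $\|\bar v-v\|\le\sqrt\gamma\|\nabla v\|$ and $\|\nabla(\bar v-v)\|\le\|\nabla v\|$. This gives
\[
|D_j|\ls\big(\gamma_j^{5/4}\|\nabla v_{j-1}\|+\gamma_j^{1+q}\big)[u_j]_{\gamma_j}+\gamma_j^p+\frac{\gamma_j^{3/2}}{1+t_{j-1}} .
\]
We sum over $j$. The first term is handled by the Cauchy--Schwarz inequality and~\eqref{energy}. The last one is handled by H\"older's inequality with exponent $4q$ and weights $\gamma_j$, since $\sum\gamma_j(1+t_{j-1})^{-\beta}\ls1$ for fixed $\beta>1$. We find $\sum|D_j|\ls\gamma_1^{1/4}+\varepsilon^{1/2}+\varepsilon+\varepsilon^{1/(4q)}$, and~\eqref{smooth} follows.

\textbf{Step 3: general test functions.} The two previous steps apply to any block of consecutive steps. Moreover $\|S_\tau f\|_A\ls\|f\|/\tau$ for $\tau\le2$, and~\eqref{R1} implies
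\begin{equation}\label{short}
\|Q_{i,j}-S_{t_j-t_i}\|\ls t_j-t_i\qquad\text{if }t_j-t_i\le4 .
\end{equation}
Let $M=\max_{i\le j\le n}\|Q_{i,j}\|<\infty$ and $\tau\in[\gamma_1,1]$. If $t_j-t_i\ge\tau$, we choose $l\ge i$ with $t_j-t_l\in[\tau,2\tau]$, and we replace $Q_{l,j}$ by $S_{t_j-t_l}$. By~\eqref{energy} and~\eqref{short}, this shows $M\le C/\tau+C\tau M$. Taking for $\tau$ a small constant, we get $M\ls1$.

Now take $\tau=\varepsilon^{1/(12p)}\ge\gamma_1$. If $t_n\le4\tau$, the claim follows from~\eqref{short}. Otherwise, choose $i\le l$ with $t_i$ and $t_n-t_l$ in $[\tau,2\tau]$. By~\eqref{short} and~\eqref{smooth},
\[
\|Q_{0,n}-S_{t_n}\|\ls\tau+\|S_{t_i}(Q_{i,l}-S_{t_l-t_i})S_{t_n-t_l}\|\ls\tau+\tau^{-2}\varepsilon^{1/(4p)}=2\tau .\qedhere
\]
\end{proof}

\subsection{Invariant measure}\label{sub_inv}

\begin{proposition}\label{prop_inv}
In Theorem~\ref{th_main}, statement A implies statements B and C.
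\end{proposition}

\begin{proof}
In this proof the constants may depend on the steps, on the initial law and on the test functions. Let $\varepsilon_k=\sum_{j>k}\gamma_j^p$, and fix $k_0\ge1$ with $\varepsilon_{k_0}\le\varepsilon_*$. The law of $X_{k_0}$ has a density with respect to $\nu$, so it is a countable mixture of laws with bounded densities. The conclusions are stable under countable mixtures, and we may therefore assume that this density is bounded. By~\eqref{norm}, the operators $Q_{k,n}$, $k_0\le k\le n$, are uniformly bounded. Hence the densities $\rho_n$ of $X_n$ with respect to $\nu$, $n\ge k_0$, are bounded in $L^2(\nu)$.

\textbf{Proof of B.} Since $\rho_n=Q_{k,n}^*\rho_k$, we have
\[
\|\rho_n-1\|\le\|S_{t_n-t_k}\rho_k-1\|+C\varepsilon_k^\theta .
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\rho_n\to1$ in $L^2(\nu)$, hence in $L^1(\nu)$. If $f$ is bounded and $\nu(f)=0$, then for $k_0\le i\le j$,
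\[
|\E[f(X_i)f(X_j)]|\le\|f\|_\infty\|\rho_i\|\|Q_{i,j}f\|\ls\varepsilon_i^\theta+\|S_{t_j-t_i}f\|.
\]
This tends to $0$ when $i$ and $t_j-t_i$ go to infinity. Therefore $\E[\nu_n(f)^2]\to0$.

\textbf{Proof of C.} It suffices to prove that $\nu_n(f)\to0$ almost surely when $f=f_0-\nu(f_0)$, $f_0\in C_c^\infty$ and $|f|\le1$. Fix $\delta\in(0,1)$, let $n_i$ be the first $n$ with $t_n\ge(1+\delta)^i$, and put for large $i$
\[
Z_i=\frac1{t_{n_{i+1}}-t_{n_i}}\sum_{n_i\le j<n_{i+1}}\gamma_{j+1}f(X_j).
\]
We show that almost surely $|Z_i|\le\delta$ for all large $i$. This gives $\limsup|\nu_n(f)|\le2\delta$, which is enough.

By monotonicity, $\gamma_k\ls k^{-1/r}$ and $\varepsilon_k\ls\gamma_k^{p-r}$. Since $\gamma_1n_i\ge(1+\delta)^i$, the sequences $\gamma_{n_i}$ and $\varepsilon_{n_i}$ decay at least geometrically. Define $Z_i'$ as $Z_i$, with $Y_{t_j}$ in place of $X_j$. For the stationary diffusion we have $\E|f(Y_t)-f(Y_{t'})|^2\le2|t-t'|\|\nabla f\|^2$. So $Z'_i$ differs from the average of $f(Y_t)$ over $[t_{n_i},t_{n_{i+1}}]$ by $O(\sqrt{\gamma_{n_i}})$ in quadratic mean. By Birkhoff's theorem, $Z_i'\to0$ almost surely.

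Take a smooth $\varphi$ with $1_{[-\delta/2,\delta/2]}\le\varphi\le1_{[-\delta,\delta]}$. Let
\[
\Theta_ih(x)=\E[\varphi(Z_i)h(X_{n_{i+1}})\,|\,X_{n_i}=x],
\]
and let $\Theta_i'$ be the same operator for the diffusion. We claim that
\begin{equation}\label{block}
\|\Theta_i-\Theta_i'\|\ls\varepsilon_{n_i}^{\theta/3}.
\end{equation}
Draw independent indices $J_1,\dots,J_\ell$ in $[n_i,n_{i+1})$, independently of the processes, with $\mathbb P(J=j)$ proportional to $\gamma_{j+1}$. Given the path, $\ell^{-1}\sum_lf(X_{J_l})$ has mean $Z_i$ and variance at most $1/\ell$. Substituting it for $Z_i$ changes $\Theta_ih$ pointwise by at most $\|\varphi'\|_\infty\ell^{-1/2}Q_{n_i,n_{i+1}}|h|$. The same holds for $\Theta'_i$.

After this substitution, write $\varphi(z)=\int\hat\varphi(y)e^{\mathrm iyz}dy$, and fix $y$ and the indices. We are left with a product of at most $\ell+1$ operators $Q_{j,j'}$, separated by multiplications by $e^{\mathrm iyf/\ell}$. Its partial products are dominated pointwise by some $Q_{j,j'}$, hence are bounded, and those of the diffusion are contractions. Replacing each $Q_{j,j'}$ by $S_{t_{j'}-t_j}$ thus costs $O(\ell\varepsilon_{n_i}^\theta)$ in total. The choice $\ell=\lceil\varepsilon_{n_i}^{-2\theta/3}\rceil$ proves~\eqref{block}.

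The same telescoping argument applies to products of the $\Theta_i$. It gives
\begin{align*}
1-\E\prod_{i=I}^{I'}\varphi(Z_i)&=\<\rho_{n_I},1-\Theta_I\cdots\Theta_{I'}1\>\ls\|1-\Theta'_I\cdots\Theta'_{I'}1\|+\sum_{i\ge I}\varepsilon_{n_i}^{\theta/3}\\
&\le\mathbb P_\nu\big(\sup\nolimits_{i\ge I}|Z_i'|>\delta/2\big)^{1/2}+\sum_{i\ge I}\varepsilon_{n_i}^{\theta/3}.
\end{align*}
The right hand side does not depend on $I'$ and tends to $0$ as $I\to\infty$. Hence $\mathbb P(\sup_{i\ge I}|Z_i|>\delta)\to0$, as required.
\end{proof}

\section{Some useful tools}\label{sec_tools}

\subsection{Weighted inequalities}

Let $G=(1+|\nabla V|^2)^{1/2}$, which is $L$-Lipschitz. The next lemma shows that the region where $G$ is large is controlled by the Dirichlet form. This is the only information on the tails of $\nu$ that we need.

\begin{lemma}\label{lem_weight}
For every $R\ge1$ and $1\le j\le8$,
\begin{gather}
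\|Gf\|\ls\|f\|_{H^1},\qquad\|f\|_{H^2}\ls\|f\|_A,\label{hardy}\\
\|(G\wedge R)^jf\|\ls R^{j-1}\|\nabla f\|+\|f\|.\label{agmon}
\end{gather}
For $u\in H^1$ and $\gamma>0$, one may write
\begin{equation}\label{split}
\nabla u=w'+w''\quad\text{with}\quad\|w'\|_{H^2}+\gamma^{-1}\|w''\|\ls[u]_\gamma,
\end{equation}
and consequently
\begin{equation}\label{dual}
|\<\nabla f,\nabla u\>|\ls(\|f\|+\gamma\|\nabla f\|)[u]_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The space $C_c^\infty$ is a core for $A$, see~\cite[Section 3.2]{BGL}. For $f\in C_c^\infty$, integration by parts gives
\[
\int|\nabla V|^2f^2d\nu=\int(f^2\Delta V+2f\nabla f\cdot\nabla V)d\nu,\qquad\|Af\|^2=\|\nabla^2f\|^2+\<\nabla^2V\nabla f,\nabla f\>.
\]
Together with $\|\nabla f\|^2\le\|f\|\|Af\|$, this proves~\eqref{hardy}. Let $\Gamma=G\wedge R\ge1$. Applying~\eqref{hardy} to $\Gamma^{j-1}f$ gives $\|\Gamma^jf\|\ls R^{j-1}\|\nabla f\|+\|\Gamma^{j-1}f\|$, and~\eqref{agmon} follows by induction.

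For~\eqref{split}, take $w'=S_\gamma\nabla u$ and $w''=\gamma A_\gamma\nabla u$, and use~\eqref{hardy} and $\lambda e^{-\gamma\lambda}\le(1-e^{-\gamma\lambda})/\gamma$. Finally, $\<\nabla f,w'\>=\<f,\nabla V\cdot w'-\dv w'\>$, so~\eqref{dual} follows from~\eqref{hardy} and~\eqref{split}.
\end{proof}

\subsection{Kernel estimates}

From now on, $\gamma$ is smaller than a constant depending on $d$ and $L$. Let $P_\gamma=e^{\gamma\Delta}$ be the heat operator, with kernel $n_\gamma(z)=(4\pi\gamma)^{-d/2}e^{-|z|^2/4\gamma}$, and let $T(x)=x-\gamma\nabla V(x)$. The transition operator of the Euler scheme is $Q^0_\gamma u=(P_\gamma u)\circ T$.

\begin{lemma}\label{lem_kernel}
For any measurable vector field $e$ with $|e|\le L$, and $j=0,1,2$,
\begin{equation}\label{kernel}
\|(\nabla^jP_\gamma f)\circ(T-\gamma e)\|\ls\gamma^{-j/2}\|f\|,\qquad\|GQ^0_\gamma f\|\ls\gamma^{-1/2}\|f\|.
\end{equation}
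Moreover $Q^0_\gamma$ satisfies \eqref{R1} and~\eqref{R2}.
\end{lemma}

\begin{proof}
The map $f\mapsto fe^{-V/2}$ is an isometry onto $L^2(dx)$. It multiplies a kernel at $(x,x+z)$ by $e^{(V(x+z)-V(x))/2}$. If the new kernel is bounded by a function of $z$ alone, the integral of this function bounds the operator norm.

Let $b=\nabla V(x)+e(x)$ and $D=V(x+z)-V(x)-\nabla V(x)\cdot z$, so that $|D|\le L|z|^2/2$. For $j=0$ the kernel is $n_\gamma(z+\gamma b)$, and the new kernel is
\begin{equation}\label{ground}
n_\gamma(z)\exp\big(\tfrac12D-\tfrac12e(x)\cdot z-\tfrac14\gamma|b|^2\big).
\end{equation}
Each derivative, as well as the multiplication by $G$, costs a factor at most $C\gamma^{-1/2}(1+|z|/\sqrt\gamma+\sqrt\gamma|b|)$. This proves~\eqref{kernel}.

The comparison with $S_\gamma$ follows the classical estimate for the Kac operator, see~\cite{IT} and the references therein. By the Feynman--Kac formula, the new kernel of $S_\gamma$ is
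\[
n_\gamma(z)\,\E\exp\int_0^\gamma\big(\tfrac12\Delta V-\tfrac14|\nabla V|^2\big)(\beta_t)dt,
\]
where $\beta$ is the bridge of $\sqrt2B$ from $x$ to $x+z$. The function $h\mapsto\exp(-\frac14\int_0^\gamma|h|^2)$ is $1$-Lipschitz on $L^2(0,\gamma)$, and $\E\int_0^\gamma|\nabla V(\beta_t)-\nabla V(x)|^2dt\ls\gamma(\gamma+|z|^2)$. So this kernel differs from~\eqref{ground}, with $e=0$, by at most $C(\gamma+|z|^2)e^{L|z|^2}n_\gamma(z)$. Hence $\|Q^0_\gamma-S_\gamma\|\ls\gamma$. Since $\nabla Q^0_\gamma u=(I-\gamma\nabla^2V)Q^0_\gamma\nabla u$, we get~\eqref{R1}.

Last, differentiating with respect to the step gives
\[
Q^0_\gamma u-u=\int_0^\gamma(Q^0_t\dv-\nabla V\cdot Q^0_t)\nabla u\,dt .
\]
The operator in parentheses has norm $O(t^{-1/2})$ on $L^2(\nu)$ by~\eqref{kernel}. It is bounded from $H^1$ to $L^2(\nu)$ by~\eqref{hardy} and~\eqref{R1}. Then~\eqref{split} gives~\eqref{R2}.
\end{proof}

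\section{Examples of almost reversible schemes}\label{sec_ex}

\subsection{The Euler scheme}

\begin{theorem}\label{th_euler}
The family $(Q^0_\gamma)$ is almost reversible of order $2$, with constants depending only on $d$ and $L$.
\end{theorem}

We first construct the corrected density. We write $P=P_\gamma$ and
\[
R=\gamma^{-1/4},\qquad\Omega=\{G\le8R\},\qquad\delta_zf=f(\cdot+z)-f .
\]
Integrals with no specified measure are taken with respect to $dx$. For $x\in\Omega$ we have $|V(x+z)-V(x)|\le8R|z|+L|z|^2$. Consequently, if $|z|\le4/R$, the values of $\nu$ at $x$ and $x+z$ are comparable, and so are those of $G$. Moreover, for any signed measure $\mu$,
\begin{equation}\label{conv}
\|1_\Omega(\mu*f)\|\le\|f\|\int e^{8R|z|+L|z|^2}|\mu|(dz).
\end{equation}
In particular $\|1_\Omega\nabla^jP_tf\|\ls t^{-j/2}\|f\|$ for $t\le\gamma$ and $j\le2$.

Let $k_\gamma$ be the radial Schwartz function whose Fourier transform is
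\[
\frac{\lambda}{e^\lambda-1}=1-\frac\lambda2+O(\lambda^2),\qquad\lambda=\gamma|\xi|^2 .
\]
It is chosen so that $k_\gamma*(P-I)u=\gamma\Delta Pu$. Fix a smooth $\zeta:\R_+\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We define
\[
k(z)=k_\gamma(z)\zeta(R|z|),\qquad Kf=f+\int k(z)\delta_zf\,dz .
\]
We have $k_\gamma(z)=\gamma^{-d/2}k_1(z/\sqrt\gamma)$, and the truncation only acts on $|z|\ge R\sqrt\gamma$. It therefore changes the moments by less than any power of $\gamma$, so that
\begin{equation}\label{moments}
\int|z|^j|k(z)|dz\ls\gamma^{j/2}\quad(j\le4),\qquad\int z\otimes z\,k(z)dz=\gamma I+O(\gamma^2).
\end{equation}
We also have
\begin{equation}\label{bern}
\big\|1_\Omega\big(K(P-I)u-\gamma\Delta Pu\big)\big\|\ls\gamma^5\|u\| .
\end{equation}
Indeed, this operator is the convolution with a measure of total variation $O(\gamma^5)$. On $|z|\le4/R$ the weight in~\eqref{conv} is bounded. On $|z|>4/R$ the measure has a density bounded by $C\gamma^{-d/2}e^{-|z|^2/16\gamma}$, whose weighted integral is smaller than any power of $\gamma$.

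With $s=\sqrt\nu=e^{-V/2}$, we now set
\[
\eta=\gamma|\nabla s|^2=\tfrac14\gamma|\nabla V|^2\nu,\qquad m=K(\nu-\eta),\qquad\psi_\gamma=\zeta\Big(\frac G{4R}\Big)\Big(\frac m\nu-1\Big).
\]
Since $k$ is even and $|\nabla^2\nu|\ls G^2\nu$, we get from~\eqref{moments}
\begin{equation}\label{mnu}
|m-\nu|\ls\gamma G^2\nu\quad\text{on }\Omega .
\end{equation}
The kernel $\gamma\partial_\gamma k$ is also even, supported in $|z|\le2/R$, and satisfies the first bound in~\eqref{moments}. Hence $|\psi_\gamma|+\gamma|\partial_\gamma\psi_\gamma|\ls\gamma R^2=\sqrt\gamma$, which proves~\eqref{R0}.

The next lemma contains the cancellation behind the exponent $5$. Its proof never differentiates $V$ more than twice.

\begin{lemma}\label{lem_cancel}
Let $F$ be a smooth vector field with compact support in $\{G\le3R\}$, and let $J=\int G^5(|F|+|\nabla F|+|\nabla^2F|)d\nu$. Then
\[
\mathcal R(F):=\int(m-\nu)\nabla V\cdot F+\int\eta\dv F-2\gamma\int\nabla F(\nabla s,\nabla s)
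\]
satisfies $|\mathcal R(F)|\ls\gamma^2J$.
\end{lemma}

\begin{proof}
Let $f_1$ be $\nabla V\cdot F$ or an entry of $\nabla F$, and let $f_2,f_3$ be entries of $\nabla s$. For $r_1,r_2,r_3\in[0,1]$, consider
\[
\Lambda(z)=\int f_1(x+r_1z)f_2(x+r_2z)f_3(x+r_3z)dx .
\]
When two derivatives fall on the same factor in $\nabla^2\Lambda$, we integrate by parts in $x$. Then each factor is differentiated at most once. Since $|\nabla s|\ls Gs$ and $|\nabla^2s|\ls G^2s$, we get $|\Lambda|+|\nabla^2\Lambda|\ls J$ on $|z|\le2/R$. As $k$ is even, \eqref{moments} gives
\begin{equation}\label{tri}
\begin{aligned}
\int k(z)(\Lambda(z)-\Lambda(0))dz&=O(\gamma J),\\
\int z\otimes z\,k(z)\Lambda(z)dz&=\gamma\Lambda(0)I+O(\gamma^2J).
\end{aligned}
\end{equation}

From $\delta_z\nu=2s\,\delta_zs+(\delta_zs)^2$ we obtain
\[
m-\nu=2s\int k(z)\delta_zs\,dz+\Big(\int k(z)(\delta_zs)^2dz-\eta\Big)-(K-I)\eta .
\]
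We integrate each term against $\nabla V\cdot F$. The third one contributes $O(\gamma^2J)$ by the first line of~\eqref{tri}. So does the second one, by the second line of~\eqref{tri} and $\delta_zs=\int_0^1z\cdot\nabla s(\cdot+rz)dr$. For the first one, we use $s\nabla V=-2\nabla s$ and symmetrize by the change of variables $(x,z)\mapsto(x+z,-z)$. Its contribution is
\[
-4\iint k(z)(F\cdot\nabla s)\,\delta_zs\,dxdz=2\iint k(z)\,\delta_z(F\cdot\nabla s)\,\delta_zs\,dxdz .
\]
Now $\delta_z(F\cdot\nabla s)=F\cdot\nabla\delta_zs+\delta_zF\cdot\nabla s(\cdot+z)$, and $2\delta_zs\,\nabla\delta_zs$ is the gradient of $(\delta_zs)^2$. The contribution is therefore
\[
\iint k(z)\Big(-(\delta_zs)^2\dv F+2\big(\delta_zF\cdot\nabla s(\cdot+z)\big)\delta_zs\Big)dxdz .
\]
We write the increments as integrals of gradients and apply~\eqref{tri} once more. The result is $-\gamma\int|\nabla s|^2\dv F+2\gamma\int\nabla F(\nabla s,\nabla s)+O(\gamma^2J)$, which is the claim.
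\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_euler}]
Only~\eqref{R3} remains to be proved, and by density we may assume $u,v\in C_c^\infty$. Put $N=R^{-1}\|\nabla v\|+\gamma^2\|v\|$. We write $\equiv$ for equality up to $O(\gamma N[u]_\gamma+\gamma^5\|u\|\|v\|)$. We have to show that
\[
\mathcal B(v):=\<(1+\psi_\gamma)v,Q^0_\gamma u-u\>+\gamma\<\nabla v,\nabla u\>\equiv0 .
\]

\textbf{Step 1: localization.} By~\eqref{agmon} with $j=8$, we have $\|1_{\{G\ge R\}}v\|\ls N$. Hence $v_1=\zeta(G/R)v$ satisfies $\|v-v_1\|\ls N$ and $\|\nabla v_1\|\ls RN$. Let $h$ be the convolution of $v_1$ with a standard mollifier of radius $1/R$. It is supported in $\{G\le3R\}$, and~\eqref{conv} gives
\[
\|h\|\ls\|v\|,\qquad\|v-h\|\ls N,\qquad\|\nabla h\|\ls RN,\qquad\|\nabla^2h\|\ls R^2N .
\]
Using these bounds, \eqref{agmon} with $j=5$ and $R^8=\gamma^{-2}$, we also get
\begin{equation}\label{hweights}
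\|G^5h\|+\|G^5\nabla h\|+\|G^5\nabla^2h\|\ls\gamma^{-2}N .
\end{equation}
By~\eqref{R2} and~\eqref{dual}, $\mathcal B(v)\equiv\mathcal B(h)$. On the support of $h$ we have $(1+\psi_\gamma)\nu=m$. Thus $\mathcal B(h)=I_1+I_2+\gamma\<\nabla h,\nabla u\>$, where
\[
I_1=\int mh\,(P-I)u,\qquad I_2=\int mh\,(Pu\circ T-Pu).
\]

Let $w=\nabla Pu$ and $F=hw$. From~\eqref{split}, \eqref{conv} and $P-I=\int_0^\gamma P_t\Delta\,dt$, we obtain
\begin{equation}\label{wbounds}
\sum_{j=0}^2\|1_\Omega\nabla^jw\|\ls[u]_\gamma,\qquad\|1_\Omega(w-\nabla u)\|+\|1_\Omega(P-I)u\|\ls\gamma[u]_\gamma .
\end{equation}

\textbf{Step 2: the noise term.} The commutator
\[
K((\nu-\eta)h)-mh=\int k(z)(\nu-\eta)(\cdot+z)\,\delta_zh\,dz
\]
is supported in $\{G\le4R\}$. Divided by $\nu$, it has norm $O(\sqrt\gamma\|\nabla h\|)=O(N)$. We use~\eqref{wbounds}, then the symmetry of $K$ in $L^2(dx)$, and~\eqref{bern}:
\begin{align*}
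I_1\equiv\int(\nu-\eta)h\,K(P-I)u&\equiv\gamma\int(\nu-\eta)h\dv w\\
&=\gamma\int(\nu-\eta)\dv F-\gamma\int(\nu-\eta)\nabla h\cdot w .
\end{align*}
In the last term, dropping $\eta$ and replacing $w$ by $\nabla u$ costs $O(\gamma^2R^2\|\nabla h\|[u]_\gamma)$. This is admissible because $\gamma R^3\le1$. Since $\int\nu\dv F=\int\nu\nabla V\cdot F$, we get
\[
I_1+\gamma\<\nabla h,\nabla u\>\equiv\gamma\int\nu\nabla V\cdot F-\gamma\int\eta\dv F .
\]

\textbf{Step 3: the drift term.} By Taylor's formula,
\[
Pu\circ T-Pu=-\gamma\nabla V\cdot w+\frac{\gamma^2}2\nabla w(\nabla V,\nabla V)+O\Big(\gamma^3G^3\int_0^1|\nabla^2w|(\cdot-r\gamma\nabla V)dr\Big).
\]
The maps $x\mapsto x-r\gamma\nabla V(x)$ are uniformly bi-Lipschitz, and they move the support of $h$ by less than $1/R$. So the remainder contributes $O(\gamma^3\|G^3h\|[u]_\gamma)$ to $I_2$. In the quadratic term, replacing $m$ by $\nu$ costs $O(\gamma^3\|G^4h\|[u]_\gamma)$ by~\eqref{mnu}. Replacing then $h\nabla w$ by $\nabla F$ costs $O(\gamma^2R^2\|\nabla h\|[u]_\gamma)$. By~\eqref{hweights} and $\gamma R^3\le1$, these three errors are admissible. As $\nu\nabla V\otimes\nabla V=4\nabla s\otimes\nabla s$,
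\[
I_2\equiv-\gamma\int m\nabla V\cdot F+2\gamma^2\int\nabla F(\nabla s,\nabla s).
\]

Adding the results of Steps 2 and 3 gives $\mathcal B(h)\equiv-\gamma\mathcal R(F)$. By~\eqref{hweights} and~\eqref{wbounds}, we have $J\ls\gamma^{-2}N[u]_\gamma$. Lemma~\ref{lem_cancel} then shows that $\mathcal B(h)\equiv0$.
\end{proof}

\subsection{Stochastic gradients}

\begin{theorem}\label{th_sg}
Under \textup{(H)}, the family $(Q_\gamma)$ associated to~\eqref{scheme} is almost reversible of order $1$, with constants depending only on $d$ and $L$.
\end{theorem}

\begin{proof}
We have $Q_\gamma u=\E[(Pu)\circ(T-\gamma U)]$ with $U=U(\cdot,\omega_1)$. Since $U$ is centered,
\[
Q_\gamma u-Q_\gamma^0u=\gamma^2\,\E\int_0^1(1-r)\big((\nabla^2Pu)\circ(T-r\gamma U)\big)(U,U)\,dr .
\]
By~\eqref{kernel} and~\eqref{split}, it follows that $\|Q_\gamma-Q_\gamma^0\|\ls\gamma$ and
\[
\|Q_\gamma u-Q_\gamma^0u\|\ls\gamma^2\big(\|\nabla w'\|+\gamma^{-1/2}\|w''\|\big)\ls\gamma^2[u]_\gamma .
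\]
The Jacobian matrix of $T-\gamma U$ is $I+O(\gamma)$, so~\eqref{kernel} also gives $\|\nabla Q_\gamma u-Q_\gamma\nabla u\|\ls\gamma\|\nabla u\|$. Conditions \eqref{R0}--\eqref{R3} with $q=1$ now follow from Theorem~\ref{th_euler}, with the same functions $\psi_\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_main}}\label{sub_end}

For smooth $V$, statement A follows from Proposition~\ref{prop_grid} and Theorems~\ref{th_euler} and~\ref{th_sg}. In general, we convolve $V$ with an even, compactly supported mollifier and add a normalizing constant, keeping $U$ fixed. The new potentials satisfy (H) with the same $L$. They converge to $V$ uniformly, and so do their gradients. For $f,g\in C_c^\infty$, the quantities $\<g,Q_{k,n}f\>$, $\<g,S_tf\>$, $\|f\|$ and $\|g\|$ therefore converge, and~\eqref{norm} passes to the limit. Statements B and C follow from Proposition~\ref{prop_inv}. \qed

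\section{Examples of divergence}\label{sec_div}

In this section we prove Theorem~\ref{th_div}. The scheme acts as a ratchet: in a periodic potential without reflection symmetry, it creates a current of size $\gamma^q$, with $q=(p-1)/2$. Such currents are familiar in physics~\cite{Rei}, and the case of stochastic gradients is B\"uttiker's mechanism of a space dependent temperature~\cite{Bu}. The irreversibility of the Euler scheme has been measured through its entropy production in~\cite{KPR}.

Let $W(x)=\sin x+\frac12\sin2x$, so that $V'=W'+2x/(1+x^2)$. We denote by $\widetilde Q_\gamma$ the transition operator of~\eqref{scheme} with $W$ in place of $V$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem_current}
Let $\Phi_0(x)=\int_0^xe^{W}$. There are smooth periodic functions $\Phi_1,\Phi_2$ and a constant $\kappa>0$ such that $\Phi^\gamma=\Phi_0+\gamma\Phi_1+\gamma^2\Phi_2$ satisfies, uniformly on $\R$,
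\[
\widetilde Q_\gamma\Phi^\gamma-\Phi^\gamma=\kappa\gamma^{1+q}+O(\gamma^{2+q}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_div}]
For $\gamma,\gamma'\le1$, the functions $\Phi^\gamma$ are uniformly Lipschitz, $\Phi^\gamma(x)=c_0x+O(1)$ with $c_0>0$, and $|\Phi^\gamma-\Phi^{\gamma'}|\ls|\gamma-\gamma'|$. For small $\gamma$ and $x>0$, Lemma~\ref{lem_current} thus gives
\[
Q_\gamma\Phi^\gamma(x)-\Phi^\gamma(x)\ge\tfrac12\kappa\gamma^{1+q}-C\gamma/x .
\]
Let $M$ be the martingale with increments $\Phi^{\gamma_j}(X_j)-Q_{\gamma_j}\Phi^{\gamma_j}(X_{j-1})$. Their conditional variances are $O(\gamma_j)$. Summing over $j$, we find $c_1,C>0$ with the following property. For large $k$ and $n>k$, as long as $X_k,\dots,X_{n-1}$ are positive,
\begin{equation}\label{escape}
X_n\ge X_k-C+c_1\sum_{k<j\le n}\gamma_j^{1+q}-C\sum_{k<j\le n}\frac{\gamma_j}{X_{j-1}}-C|M_n-M_k| .
\end{equation}

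Let $\alpha=1-(1+q)a$. The hypothesis $a<1/p$ means exactly that $2\alpha>1-a$. Choose $\delta>0$ such that $c_1\sum_{j\le n}\gamma_j^{1+q}\ge3\delta n^\alpha$ for all $n$. We have $\sum_{j\le n}\gamma_jj^{-\alpha}=o(n^\alpha)$, so for large $k$,
\[
C\sum_{k<j\le n}\frac{\gamma_j}{\delta(j-1)^\alpha}\le\delta n^\alpha\qquad\text{for all }n>k .
\]
We also have $\sum\gamma_jj^{-2\alpha}<\infty$. By the H\'ajek--R\'enyi inequality for martingales, for large $k$ the event $\{C|M_n-M_k|\le\delta n^\alpha\text{ for all }n>k\}$ has conditional probability at least $1/2$ given $X_k$. Fix such a $k$. On this event, if $X_k\ge C+c_1\sum_{j\le k}\gamma_j^{1+q}$, then~\eqref{escape} shows by induction that $X_n\ge\delta n^\alpha$ for all $n\ge k$. Since $X_k$ has a positive density on $\R$, this happens with positive probability.
\end{proof}

\begin{remark}\label{rk_rot}
For Lipschitz drifts which are not gradients, no exponent $p>2$ is sufficient. In $\R^2$, consider the drift $x^\perp-x/\sqrt{1+|x|^2}$, where $x^\perp=(-x_2,x_1)$. The diffusion is ergodic, with invariant density proportional to $e^{-\sqrt{1+|x|^2}}$. Its Euler scheme satisfies
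\[
\frac{|X_n|}{\Pi_n}\ge\frac{|X_1|}{\Pi_1}-\sum_{j\ge2}\frac{\gamma_j+\sqrt{2\gamma_j}|\xi_j|}{\Pi_j},\qquad\Pi_n=\prod_{j\le n}(1+\gamma_j^2)^{1/2}.
\]
If $\gamma_n=n^{-a}$ with $0<a<1/2$, then $\log\Pi_n$ grows like $n^{1-2a}$. The series converges almost surely, and it is independent of the unbounded variable $X_1$. Hence $|X_n|\to\infty$ with positive probability.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem_current}}\label{app}

Let $b=W'=\cos x+\cos2x$. All the integrals below are over one period, and $Z=\int e^{-W}$. For a smooth $f$ with periodic derivative, we have uniformly
\[
\widetilde Q_\gamma f=f+\gamma\mathcal L_1f+\gamma^2\mathcal L_2f+\gamma^3\mathcal L_3f+O(\gamma^4),\qquad\mathcal L_1=\partial^2-b\partial,
\]
where the functions $\mathcal L_jf$ are periodic. Note that $\mathcal L_1\Phi_0=0$. For a smooth periodic $g$, the equation $\mathcal L_1\Phi+g=Z^{-1}\int ge^{-W}$ has a smooth periodic solution. We can therefore choose $\Phi_1$ and then $\Phi_2$ so that $\widetilde Q_\gamma\Phi^\gamma-\Phi^\gamma=\kappa_1\gamma^2+\kappa_2\gamma^3+O(\gamma^4)$, with
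\[
Z\kappa_1=\int e^{-W}\mathcal L_2\Phi_0,\qquad Z\kappa_2=\int e^{-W}(\mathcal L_2\Phi_1+\mathcal L_3\Phi_0).
\]

\textbf{The Euler scheme.} For $U=0$,
\[
\mathcal L_2=\tfrac12(\partial^4-2b\partial^3+b^2\partial^2),\qquad\mathcal L_3=\tfrac16(\partial^6-3b\partial^5+3b^2\partial^4-b^3\partial^3).
\]
If $f'=e^Wy$, then $\partial^{j+1}f=e^WD^jy$ with $D=\partial+b$. We have $D1=b$, $D^21=b^2+b'$ and $D^31=b^3+3bb'+b''$. Hence $e^{-W}\mathcal L_2\Phi_0=\frac12(b''+bb')$. This is a derivative, so $\kappa_1=0$, and $\Phi_1'=e^Wy$ with $y=-\frac12b'-\frac14b^2+\text{const}$.

Let $I=\int b(b')^2$, and note that $\int b^2b''=-2I$. Integrating by parts,
\[
\int e^{-W}\mathcal L_2\Phi_1=\tfrac12\int(D^3-2bD^2+b^2D)y=\tfrac12\int y\,(bb'-b'')=-\tfrac12I .
\]
In the same way, $\int b^3D^21=\int b^5$, $\int b^2D^31=\int b^5-2I$ and
\[
\int D^51=\int bD^41=\int(b^2-b')D^31=\int b^5-5I .
\]
Therefore $\int e^{-W}\mathcal L_3\Phi_0=\frac16(10I-6I)=\frac23I$, and $Z\kappa_2=I/6$. For our choice of $W$,
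\[
I=\int\big(4\cos x\sin x\sin2x+\cos2x\sin^2x\big)dx=\tfrac32\pi,
\]
because the other terms of $b(b')^2$ have mean zero. So $\kappa_2=\pi/(4Z)>0$, which proves the lemma with $q=2$.

\textbf{Stochastic gradients.} For $U=\omega\cos x$, the operator $\mathcal L_2$ has the additional term $\frac12\cos^2x\,\partial^2$. Hence $Z\kappa_1=\frac12\int b\cos^2x=\pi/4>0$, which proves the lemma with $q=1$. \qed

\end{document}
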